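\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PO}{\mathbf{PO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{question}[theo]{Question}

\title[Growth of commensurability classes of Coxeter polyhedra]{Exponential growth of commensurability classes of hyperbolic Coxeter polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the number of commensurability classes of compact Coxeter polyhedra of volume at most $V$ in $\HH^4$, and in $\HH^5$, lies between two exponential functions of $V$, and that quasi-arithmetic polyhedra already give the lower bound. Without compactness, the same two-sided estimate holds in dimensions $4$ to $12$, $14$ and $18$.
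\end{abstract}

\maketitle

\section{Introduction}

A \emph{Coxeter polyhedron} in $\HH^d$ is a convex polyhedron $P$, always of finite volume here, whose dihedral angles are submultiples of $\pi$. The reflections in its facets generate a lattice $\Gamma_P<\PO(d,1)$. Two such polyhedra are \emph{commensurable} if their lattices are commensurable up to conjugation. Compact examples are known for $d\le 8$ \cite{Bug}, and Allcock \cite{All} found exponentially many, with respect to volume, for each $d\le 6$. His families are made by doubling, so each lies in one commensurability class.

Bogachev, Douba and Raimbault \cite{BDR} proved that Makarov's garlands \cite{Mak} give infinitely many commensurability classes of compact Coxeter polyhedra in $\HH^4$ and $\HH^5$. Their lower bound for the number of classes is exponential in the volume for $d=4$, and linear for $d=5$. Guo, Ma, Zang and Zheng \cite{GMZZ} have since obtained exponential lower bounds for noncompact polyhedra in dimensions $4,5,6,7,9$. Two questions remain.

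\begin{question}\label{q:growth}
What is the order of growth of the number of commensurability classes of Coxeter polyhedra of volume at most $V$?
\end{question}

\begin{question}\label{q:qa}
Is there some $d\ge3$ with infinitely many commensurability classes of quasi-arithmetic Coxeter polyhedra in $\HH^d$?
\end{question}

Question \ref{q:qa} is raised in \cite{BDR} and recorded as open, with or without compactness, in \cite{GMZZ}. For polygons the answer is positive \cite{DK}, whereas arithmetic Coxeter polyhedra fall into finitely many classes \cite{ABSW,Nik07}. Our main result answers both questions in the dimensions treated in \cite{BDR}.

\begin{theo}\label{main}
Let $d=4$ or $5$. There are constants $1<c<C$ such that, for all large $V$, the number of commensurability classes of compact Coxeter polyhedra in $\HH^d$ of volume at most $V$ lies between $c^V$ and $C^V$. The lower bound holds even if one counts only quasi-arithmetic polyhedra with trace field $\QQ(\sqrt5)$ and a certain fixed ambient group.
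\end{theo}

The upper bound needs no assumption on compactness, and holds for isometry classes.

\begin{theo}\label{upper}
For each $d\ge4$ there is a constant $C$ such that, for every $V$, there are at most $C^V$ isometry classes of Coxeter polyhedra in $\HH^d$ of volume at most $V$.
\end{theo}

Thus the exponential lower bounds of \cite{All,BDR,GMZZ} for $d\geq 4$ are sharp up to the base. Hyperbolic manifolds behave differently: they form at least $V^{cV}$ commensurability classes \cite{GL}. Theorem \ref{upper} fails for $d=3$, where a dihedral angle can tend to $0$ at bounded volume.

Our lower bounds also extend to other dimensions. We say that a family of polyhedra contains \emph{exponentially many classes} if, for some $c>1$ and all large $V$, it contains at least $c^V$ pairwise incommensurable polyhedra of volume at most $V$.

\begin{theo}\label{qa}
For $3\le d\le 10$ there are exponentially many classes of quasi-arithmetic Coxeter polyhedra in $\HH^d$ with a common ambient group. They can be taken compact with trace field $\QQ(\sqrt5)$ if $d\le5$, and with trace field $\QQ$ if $d\ge6$.
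\end{theo}

In particular, each of these dimensions has infinitely many conjugacy classes of maximal quasi-arithmetic reflection groups.

\begin{theo}\label{high}
For $d=11,12,14,18$ there are exponentially many classes of Coxeter polyhedra in $\HH^d$.
\end{theo}

Together these results answer Question \ref{q:growth} for $4\le d\le 12$ and $d=14,18$. This covers every dimension $d\geq 4$ in which Vinberg \cite{Vin15} constructed nonarithmetic reflection groups. To our knowledge, even the existence of infinitely many classes is new for $d=8,10,11,12,14,18$.

The lower bounds of \cite{BDR} follow Raimbault \cite{Rai} and recognise the pieces of a garland by their different ambient groups. That method cannot apply inside a single ambient group. We use just one piece, and at each junction we either twist the gluing or do not. A discrete group cannot contain both continuations, and Margulis's theorem on commensurators then shows that only polynomially many garlands share a class.

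We have not settled whether there are infinitely many classes of \emph{compact} Coxeter polyhedra in $\HH^6$, the first open case of \cite[Question 1.1]{BDR}. Our method requires nonarithmetic polyhedra, and we know of no compact one in that dimension. Nor do we produce infinitely many trace fields.

\subsection*{Structure of the paper}
Section \ref{s:lattices} contains volume estimates and a criterion that bounds the size of a commensurability class. The building blocks are described in Section \ref{s:blocks}. In Section \ref{s:count} we glue them and prove the four theorems.

\section{Reflection lattices}\label{s:lattices}

\subsection{Definitions}\label{s:def}
We use the hyperboloid model in $\RR^{d,1}$; see \cite{Vin85} for background. A \emph{wall} of a Coxeter polyhedron $P$ is the hyperplane spanned by a facet, and a \emph{ridge} is a face of codimension $2$. We often name a wall by its outward normal $e$, so that $(x,e)\le0$ on $P$. Unless another scaling is given, $(e,e)=2$. Then distinct walls satisfy $(e,e')=-2\cos(\pi/m)$ if they meet in a ridge of angle $\pi/m$, and $(e,e')\le-2$ otherwise. We use the standard fact that a positive definite matrix with nonpositive off-diagonal entries has an inverse with nonnegative entries.

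Call a facet \emph{orthogonal} if it meets all adjacent facets at right angles. Suppose two Coxeter polyhedra lie on opposite sides of a common facet which is orthogonal in both. Then their union is a Coxeter polyhedron, whose walls are the remaining walls of the two. The double of a Coxeter polyhedron along a facet whose dihedral angles are all $\pi/2$ or $\pi/4$ is also a Coxeter polyhedron.

Let $q$ be a quadratic form of signature $(d,1)$ over a totally real field $k\subset\RR$, whose other Galois conjugates are positive definite. If the walls of $P$ have $k$-rational normals in the space of $q$, then $\Gamma_P\subset\PO(q)(k)$. In this case $P$ is \emph{quasi-arithmetic}, with trace field $k$ and ambient group $\PO(q)$; see \cite[Section 2]{BDR}. We need two further results.
\begin{itemize}
\item (Vinberg \cite{Vin67}.) If $\Gamma_P$ is arithmetic, then $(e,e')^2$ is an algebraic integer for all walls $e,e'$. It is a rational integer if, in addition, $P$ is noncompact.
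\item (Margulis \cite[Ch.~IX]{Mar}.) The commensurator of a nonarithmetic lattice in $\PO(d,1)$ is a lattice.
\end{itemize}

\subsection{Volume estimates}
Let $P\subset\HH^d$ be a Coxeter polyhedron, $d\ge3$. For $x\in\HH^d$, let $S(x)$ be the set of walls of $P$ at distance at most $\eps$ from $x$. By the Margulis lemma we can fix $\eps=\eps(d)>0$ so that the reflections in $S(x)$ always generate a virtually nilpotent group. Every component of the Coxeter diagram of $S(x)$ is then spherical or affine \cite{MV}, where a pair of disjoint walls counts as affine. So one of the following holds.
\begin{enumerate}
\item[(a)] The Gram matrix of $S(x)$ is positive semidefinite.
\item[(b)] $S(x)$ consists of two ultraparallel walls and a spherical set of at most $d-1$ walls orthogonal to both.
\end{enumerate}
In both cases $|S(x)|\le 2d$. Moreover, if two walls of $S(x)$ meet at angle $\pi/m$ with $m\ge7$, then all other walls of $S(x)$ are orthogonal to both.

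\begin{lem}\label{thick}
Every face $Q$ of $P$ of dimension at least $2$ and codimension $1$ or $2$ contains a point at distance at least $\eps$ from all walls not containing $Q$.
\end{lem}

\begin{proof}
Let $T$ be the set of walls containing $Q$, so $|T|\le d-2$. The distance to the union of the other walls is positive on the relative interior of $Q$. It tends to $0$ in the cusps of $Q$, so it attains its maximum at some point $y$. Suppose this maximum is less than $\eps$. We claim there is $\xi\ne0$ with
\[
(\xi,e)=0\ \ (e\in T),\qquad (\xi,e)\le0\ \ (e\in S(y)),\qquad (\xi,y)\ge0.
\]
If $S(y)$ does not span $\RR^{d,1}$, take $\xi$ orthogonal to $S(y)$, with a suitable sign. Otherwise we are in case (b), and the spherical set has $d-1$ elements. One of these, $e_0$, is not in $T$. Take $\xi$ in the span of the spherical set, with $(\xi,e_0)=-1$ and orthogonal to its other elements. Then $-\xi$ is a nonnegative combination of outward normals, so $(\xi,y)\ge0$. This proves the claim.

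If $(\xi,y)=0$ then $(\xi,\xi)>0$. So in all cases $y+t\xi$ has norm in $(-1,0)$ for small $t>0$. Rescaling it to the hyperboloid gives a point of $Q$ which is strictly farther than $y$ from every wall in $S(y)\smallsetminus T$. The walls outside $S(y)$ remain at distance more than $\eps$. This contradicts the choice of $y$.
\end{proof}

The first estimate below should be compared with \cite{BK}, which bounds the number of facets of an arithmetic polyhedron in terms of its volume and its field.

\begin{prop}\label{linear}
There is $\kappa=\kappa(d)$ such that $P$ has at most $\kappa\vol(P)$ facets. If $d\ge4$, then also $\sum_R m_R^{\,d-2}\le\kappa\vol(P)$, where $R$ runs over the ridges and $\pi/m_R$ is the angle at $R$.
\end{prop}

\begin{proof}
By Lemma \ref{thick}, for each wall $e$ the set $\{x\in P: e\in S(x)\}$ contains half of a ball of radius $\eps$. Each point lies in at most $2d$ of these sets, which gives the first assertion.

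Let $d\ge4$, let $R$ be the ridge between walls $e,e'$, and put $m=m_R$. Let $U_R=\{x\in P: e,e'\in S(x)\}$. Each point lies in at most $4d^2$ of the sets $U_R$, so it is enough to bound $\vol(U_R)/m^{d-2}$ from below. Let $y\in R$ be given by Lemma \ref{thick}. If $m\le6$, then $U_R$ contains a twelfth of the $\eps$-ball about $y$.

Suppose $m\ge7$. Use cylindrical coordinates $(p,r,\theta)$ around $L=e^\perp\cap e'^\perp$, with $p\in L$ and with $0\le\theta\le\pi/m$ on $P$. Define $\rho$ by $\sinh\rho=(m/\pi)\sinh\eps$, and let
\[
Z=\{(p,r,\theta): \operatorname{dist}(p,y)<\eps,\ \ 0\le r\le\rho,\ \ 0\le\theta\le\pi/m\}.
\]
Since $\sinh r\sin(\pi/m)\le\sinh\eps$, we have $e,e'\in S(x)$ for all $x\in Z$. A third wall through a point $(p,r,\theta)$ of $Z$ would therefore be orthogonal to $e$ and $e'$. It would then contain $p$, contrary to the choice of $y$. Hence $Z\subset U_R$. Writing $v$ for the volume of an $\eps$-ball in $\HH^{d-2}$, we get
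\[
\vol(Z)=\frac{\pi v}{m}\int_0^\rho\sinh r\,\cosh^{d-2}r\,dr\ \ge\ \frac{\pi v}{m(d-1)}\sinh^{d-1}\rho,
\]
which is a constant multiple of $m^{d-2}$.
\end{proof}

\subsection{Polyhedra in a fixed commensurability class}

\begin{prop}\label{key}
Let $\mathcal P$ be a set of nonarithmetic Coxeter polyhedra in $\HH^d$, $d\ge3$, of volume at most $V$. Assume that:
\begin{enumerate}
\item[(i)] there are $d$ hyperplanes, meeting in a single point $o\in\HH^d$, which are walls of every $P\in\mathcal P$;
\item[(ii)] for distinct $P,P'\in\mathcal P$, the group $\langle\Gamma_P,\Gamma_{P'}\rangle$ is not discrete.
\end{enumerate}
Then each commensurability class contains at most $(\kappa V)^d$ members of $\mathcal P$.
\end{prop}

\begin{proof}
Fix $P_0\in\mathcal P$. The commensurator $\Lambda$ of $\Gamma_{P_0}$ is a lattice. For each $P\in\mathcal P$ commensurable with $P_0$, choose an isometry $h_P$ with $h_P\Gamma_Ph_P^{-1}\subset\Lambda$. Let $W$ be the group generated by all reflections in $\Lambda$, and let $C$ be a chamber of $W$. Since $P_0$ is a union of chambers, $\vol(C)\le V$. So $C$ has at most $\kappa V$ facets by Proposition \ref{linear}.

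A full flag of faces beginning at a vertex in $\HH^d$ determines an orthonormal frame at that vertex: the $j$th vector is the inward normal to the $(j-1)$-face inside the $j$-face. Fix a simplicial cone at $o$ bounded by the hyperplanes in (i), fix a flag of its faces, and let $\phi$ be the resulting frame. The image under $h_P$ of each face of the cone is a union of faces of chambers of $W$, of the same dimension. Choosing such faces one dimension at a time, we see that $h_P\phi$ is the frame of a flag of some chamber. After multiplying $h_P$ on the left by an element of $W$, this chamber is $C$.

Such a flag of $C$ is determined by an ordered $d$-tuple of facets, and $h_P$ is determined by $h_P\phi$. So $h_P$ takes at most $(\kappa V)^d$ values. If $h_P=h_{P'}$, then $\Gamma_P$ and $\Gamma_{P'}$ both lie in the discrete group $h_P^{-1}\Lambda h_P$, and $P=P'$ by (ii).
\end{proof}

We will check (ii) by finding mirrors $e,e'$ with $(e,e')=2\cos\theta$ and $\theta/\pi$ irrational. The product of the two reflections is then a rotation of infinite order. Note that if $\theta/\pi$ is rational, then $2\cos\theta$ is an algebraic integer with all its conjugates in $[-2,2]$.

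\section{The building blocks}\label{s:blocks}

\subsection{Truncated simplices}
Let $\Sigma$ be a connected Coxeter diagram with $d+1$ nodes and finite labels, whose Gram matrix $G$ has signature $(d,1)$. Assume that deleting any two nodes leaves a positive semidefinite diagram. Let $(e_i)$ be a basis of $\RR^{d,1}$ with Gram matrix $G$, and define $v_i$ by $(v_i,e_j)=-\delta_{ij}$. Let $I$ be the set of nodes with $(v_i,v_i)>0$, that is, those for which $\Sigma\smallsetminus i$ has signature $(d-1,1)$. Put
\[
B=\{x\in\HH^d: (x,e_j)\le0\text{ for all }j,\ \ (x,v_i)\le0\text{ for }i\in I\}.
\]
The next lemma is classical (compare Maxwell \cite{Max}); we include a proof.

\begin{lem}\label{trunc}
For a suitable choice of the sheet $\HH^d$, the set $B$ is a Coxeter polyhedron with walls $e_j$ and $v_i$, $i\in I$. The facets $F_i=B\cap v_i^\perp$ are orthogonal and pairwise disjoint, and $F_i$ is the simplex in $v_i^\perp$ bounded by the $e_j$ with $j\ne i$. If every $\Sigma\smallsetminus i$ is spherical or a Lann\'er diagram, then $B$ is compact.
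\end{lem}

\begin{proof}
Let $A$ be a symmetric matrix with negative determinant and nonpositive off-diagonal entries. Suppose that deleting rows and columns $i\ne j$ leaves a positive semidefinite matrix $A'$. Then $(A^{-1})_{ij}\le0$. Indeed, by continuity we may assume $A'$ is definite. Its $2\times2$ Schur complement then has negative determinant and nonpositive off-diagonal entry, so the inverse of the complement also has nonpositive off-diagonal entry.

Taking $A=G$ gives $(v_i,v_j)\le0$ for $i\ne j$. The span of $v_i,v_j$ is not positive definite, since its orthogonal complement is semidefinite. So for distinct $i,j\in I$ the hyperplanes $v_i^\perp$ and $v_j^\perp$ are disjoint in $\HH^d$.

Next take $A$ to be the Gram matrix of $\Sigma\smallsetminus i$, where $i\in I$. All entries of $A^{-1}$ are nonpositive, the diagonal ones by Cramer's rule. So any two vectors of the cone $\{x\in v_i^\perp:(x,e_j)\le0,\ j\ne i\}$ have nonpositive product. This cone contains the projections to $v_i^\perp$ of $e_i$ and of the $v_l$, $l\neq i$. It follows that $F_i$ is the whole simplex, and that $e_i^\perp$ misses $v_i^\perp$ in $\HH^d$. Thus $F_i$ is orthogonal and all angles of $B$ are submultiples of $\pi$.

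The Perron--Frobenius eigenvector of $G$ gives a timelike vector having negative product with all $e_j$ and $v_j$, and we use it to choose the sheet. As the normals have pairwise nonpositive products, each defines a facet. A vector $x$ satisfying the inequalities of $B$ has the form $\sum x_jv_j$ with $x_j\ge0$. It satisfies $(x,v_j)\le0$ for every $j$, including $j\notin I$. So $(x,x)=\sum x_j(x,v_j)\le0$, and $B$ has finite volume.

Finally, assume the last hypothesis, and suppose such an $x\ne0$ is isotropic. Then $(x,v_j)=0$ whenever $x_j>0$. No $v_j$ is isotropic, so this happens for at least two indices. Hence $x$ lies in the span of a spherical subdiagram, which is absurd.
\end{proof}

Each diagram $\Sigma_d$ below has nodes $a,b,c,x,y$, with $a\ne b$ and possibly $b=x$, satisfying the following conditions.
\begin{enumerate}
\item[(T1)] $a,b\in I$, and $\Sigma_d\smallsetminus c$ is spherical.
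\item[(T2)] $x$ and $y$ are not joined, and in $\Sigma_d\smallsetminus a$ each is joined only to $c$, with the same label.
\item[(T3)] $(e_a,e_x)=0$ and $(e_a,e_y)=-\mu$, where $\mu=1$ or $\mu=\varphi=\frac{1+\sqrt5}2$.
\end{enumerate}
The signature is $(d,1)$ in each case, because $\Sigma_d\smallsetminus c$ is definite and $\Sigma_d\smallsetminus a$ is indefinite. For the diagrams of hyperbolic simplices, see \cite[Section 6.9]{Hum}.

\subsection{In three, four and five dimensions}\label{s:compact}

\subsubsection{Description}
We write $i-j$ for an edge with label $3$, and $i\equiv j$ for an edge with label $5$. Take $b=x$, and define $\Sigma_d$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|c|c}
d&\text{edges of }\Sigma_d&\Sigma_d\smallsetminus a&\Sigma_d\smallsetminus b\\ \hline
3& x\equiv c\equiv y\equiv a&[5,5]&[5,5]\\
4& x-c-y\equiv a,\quad u\equiv c&[5,3^{1,1}]&[5,3,5]\\
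5& x-c-y-a,\quad u'\equiv u-c&[5,3,3^{1,1}]&[5,3,3,3]
\end{array}
\]
The last two columns consist of Lann\'er diagrams. Deleting any other node leaves a spherical diagram:
\begin{itemize}
\item $H_2A_1$ for $d=3$;
\item $H_4$, $H_2A_1^2$ or $H_3A_1$ for $d=4$;
\item $D_5$, $A_4A_1$, $H_2A_2A_1$ or $H_4A_1$ for $d=5$.
\end{itemize}
So (T1)--(T3) hold and $B$ is compact.

\subsubsection{Arithmetic invariants}
The matrix $G$ has entries in $k=\QQ(\sqrt5)$. Its Galois conjugate is $2\,\mathrm{Id}-A$, where the nonzero entries of $A$ are $1$ and $-1/\varphi$. They are supported on the underlying tree of $\Sigma_d$, which is $A_4$, $D_5$ or $E_6$. These trees have spectral radius less than $2$, hence so does $A$. The conjugate of $G$ is therefore positive definite.

\subsection{In six to ten dimensions}\label{s:noncompact}
Here all edges have label $3$, and $G$ is defined over $k=\QQ$. Start with a path $c_1-\dots-c_{d-5}$ and put $c=c_1$. Join $x,y$ to $c_1$, join $x',y'$ to $c_{d-5}$, and add the edges $y-a$ and $y'-b$.

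Deleting $a$ or $b$ leaves $\widetilde D_{d-2}$ with one node attached to a leaf. For $6\le d\le10$ this is the diagram of a simplex of finite volume in $\HH^{d-1}$. Deleting $x$ or $x'$ leaves $E_d$, and deleting $y$ or $y'$ leaves $E_{d-1}A_1$. Here $E_5=D_5$, $E_9=\widetilde E_8$, and $E_{10}$ is the diagram of a simplex of finite volume in $\HH^9$. Deleting a node $c_i$ leaves a disjoint union of subdiagrams of $E_7$. So deleting any two nodes leaves a semidefinite diagram, and (T1)--(T3) hold with $\mu=1$.

\subsection{In eighteen dimensions}\label{s:18}
Let $M$ be the even unimodular lattice of signature $(17,1)$. By \cite{Vin75}, its reflection group has a chamber $K\subset\HH^{17}$ of finite volume, with walls $e_1,\dots,e_{19}\in M$. The diagram is a path $1-2-\dots-17$ together with the edges $3-18$ and $15-19$. Let $f$ be the null root of the subdiagram $\widetilde E_8$ on $\{1,\dots,8,18\}$. Let $f'$ be the null root of the subdiagram $\widetilde D_{16}$ obtained by deleting $1$ and $17$. Both are primitive and represent cusps of $K$, and
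\[
(f,e_9)=-1,\qquad (f,f')=-2.
\]

Write vectors of $\RR^{18,1}=(M\otimes\RR)\oplus\RR$ as $(m;z)$. For $k=1,2$, put $L_k=M\oplus\sqrt k\,\ZZ$. The reflections in the vectors of $L_k$ of norm $1$ or $2$, which we call roots, generate a lattice in $\PO(18,1)$. For $L_1\cong I_{18,1}$ this is proved in \cite{KV}. For $L_2$ see \cite{Nik83} or \cite[Example 2.4]{All}.

Since $M$ is even, a root $(m;z)$ with $z\ne0$ has $(m,m)\le0$. So a mirror crossing the mirror $\{z=0\}$ does so at a right angle. Hence $K$ is an orthogonal facet of a chamber $Q_1\subset\{z\ge0\}$ for $L_1$, and of a chamber $Q_2\subset\{z\le0\}$ for $L_2$.

The roots with $z\neq0$ whose mirrors pass through the cusp $f$ are the $(jf;\pm\sqrt k)$, $j\in\ZZ$, and similarly for $f'$. Looking near these cusps, we see that $Q_1$ has the walls
\[
w'=(f;1),\qquad w''=(f';1),
\]
and that $Q_2$ has the wall $g=(f;-\sqrt2)$. The roots $w',w''$ have norm $1$, so they make only angles $\pi/2$ and $\pi/4$ with other walls of $Q_1$. They are disjoint from $K$, and from each other since $(w',w'')=-1$.

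\section{Counting commensurability classes}\label{s:count}

\subsection{Twisted garlands}\label{s:twist}
Let $3\le d\le10$, and let $B$ be the polyhedron attached to $\Sigma_d$. Let $r_a,r_b,\tau$ be the reflections in $v_a$, $v_b$ and $e_x-e_y$. By (T2), $\tau$ exchanges $e_x$ and $e_y$, and fixes $v_a$ and all $e_j$ with $j\neq a,x,y$. So $\tau$ preserves the facet $F_a$. By (T3),
\begin{equation}\label{twist}
(e_a,\tau e_a)=2-\mu^2/2 .
\end{equation}
This number lies in $(0,2)$ and is not an algebraic integer.

The double $D=B\cup r_bB$ has two disjoint orthogonal facets $F_a$ and $r_bF_a$. For $\alpha\in\{0,1\}^n$ define
\[
g_0=1,\qquad g_j=g_{j-1}\,r_b\,r_a\,\tau^{\alpha_j},\qquad P_\alpha=g_0D\cup\dots\cup g_nD.
\]
The pieces $g_{j-1}D$ and $g_jD$ lie on opposite sides of their common facet $g_{j-1}r_bF_a=g_jF_a$. So $P_\alpha$ is a Coxeter polyhedron of volume $2(n+1)\vol(B)$, and it is compact if $d\le5$. Its walls include all $e_i$ and all $g_je_a$.

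\begin{prop}\label{garlands}
The polyhedra $P_\alpha$ are quasi-arithmetic, with trace field $k$ and ambient group $\PO(G)$. Those with $\alpha\in\{0,1\}^n$ nonconstant are nonarithmetic and satisfy conditions \textup{(i)} and \textup{(ii)} of Proposition \ref{key}.
\end{prop}

\begin{proof}
In the basis $(e_i)$, the vectors $v_i$ and the maps $r_a,r_b,\tau$ are defined over $k$. So all walls of $P_\alpha$ have $k$-rational normals, and the first assertion follows from Sections \ref{s:def}, \ref{s:compact} and \ref{s:noncompact}.

Since $r_be_a=e_a$ and $(e_a,v_a)=(\tau e_a,v_a)=-1$, we have
\[
(g_{j-1}e_a,\,g_je_a)=(e_a,\tau^{\alpha_j}e_a)-\frac2{(v_a,v_a)}.
\]
If $\alpha$ is nonconstant, both values of the right-hand side occur. By \eqref{twist} they differ by $\mu^2/2$, so one of them is not an algebraic integer, and neither is its square. Hence $P_\alpha$ is nonarithmetic.

Condition (i) holds for the walls $e_i$, $i\ne c$, by (T1). For (ii), let $j$ be the first index at which $\alpha$ and $\beta$ differ, and put $h=g_{j-1}r_br_a$, which is the same for both words. Then $he_a$ is a wall of one of $P_\alpha,P_\beta$, and $h\tau e_a$ is a wall of the other. By \eqref{twist}, these hyperplanes cross at an irrational multiple of $\pi$.
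\end{proof}

\subsection{Capped garlands}\label{s:cap}
We use the notation of Section \ref{s:18}. Mixing two arithmetic chambers along a common facet is the method of Vinberg \cite{Vin15}, and the use of doubling walls and of faces follows Allcock \cite{All}.

Let $r,r',r''$ be the reflections in $\{z=0\}$, $w'$ and $w''$. Put $t=r'r''$ and $D'=Q_1\cup r'Q_1$. Among the walls of $D'$ are $e_9$ and
\[
e'=r'e_9=(e_9+2f;2).
\]
The union of the $t^jD'$, $0\le j<n$, is obtained by repeated reflection in disjoint facets with angles $\pi/2$ and $\pi/4$. So it is a Coxeter polyhedron, and the $t^jK$ are pairwise disjoint orthogonal facets of it. For $\alpha=(\alpha_0,\dots,\alpha_{n-1})\in\{0,1\}^n$, we attach $t^jQ_2$ along $t^jK$ whenever $\alpha_j=1$. This gives a Coxeter polyhedron $\widehat R_\alpha\subset\HH^{18}$.

Let $\sigma$ be one of the sets of nodes
\[
\varnothing,\qquad\{2,3,4,18\},\qquad\{2,\dots,6,18\},\qquad\{2,\dots,7,18\}.
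\]
The last three have types $D_4$, $D_6$, $D_7$. Let $E$ be the intersection of the walls $e_i$, $i\in\sigma$, a hyperbolic space of dimension $d=18,14,12$ or $11$. The vectors $e_9,f,f'$ are orthogonal to these $e_i$, so $t$ fixes them. Thus $R_\alpha=\widehat R_\alpha\cap E$ is the face of $\widehat R_\alpha$ given by $\sigma$.

A theorem of Borcherds \cite[Theorem 2.1]{All} states that a face of a Coxeter polyhedron is again a Coxeter polyhedron if its spherical diagram has no component of type $A_m$ or $D_5$. So $R_\alpha$ is a Coxeter polyhedron in $E$. It has the cusp $f$, and its volume is at most $n\,(\vol(D'\cap E)+\vol(Q_2\cap E))$.

\begin{prop}\label{caps}
The polyhedra $R_\alpha$ with $\alpha\in\{0,1\}^n$ nonzero are nonarithmetic and satisfy conditions \textup{(i)} and \textup{(ii)} of Proposition \ref{key}.
\end{prop}

\begin{proof}
A wall of $\widehat R_\alpha$ orthogonal to all $e_i$, $i\in\sigma$, is also a wall of $R_\alpha$, with the same normal. This applies to $t^je'$ for every $j$, to $t^jg$ if $\alpha_j=1$, and to $t^j\{z=0\}$ if $\alpha_j=0$. Since $(e',g)^2=(1+2\sqrt2)^2$ is irrational and $R_\alpha$ is noncompact, $R_\alpha$ is nonarithmetic for $\alpha\ne0$.

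The walls $e'$ and $e_i$, $i\ne8,10$, form a diagram $E_8^2A_1^2$ of rank $18$ containing $\sigma$. The $d$ walls outside $\sigma$ cut out in $E$ the hyperplanes required in (i).

For (ii), suppose $\alpha_j=1$ and $\beta_j=0$. Then $t^jg$ is a mirror of $\Gamma_{R_\alpha}$ and $t^jre'$ is a mirror of $\Gamma_{R_\beta}$. Their product is $(g,re')=2\sqrt2-1$. This lies in $(0,2)$ and has a conjugate outside $[-2,2]$, so the mirrors cross at an irrational multiple of $\pi$.
\end{proof}

\subsection{Adjacency graphs}
The \emph{adjacency graph} of a Coxeter polyhedron has a vertex for each facet and an edge for each ridge. Fix $d\ge3$, and let $\mathcal G$ be the class of induced subgraphs of adjacency graphs of Coxeter polyhedra in $\HH^d$. Put $\eta=1/(d-1)$. The next lemma adapts the sphere separator argument of Miller, Teng, Thurston and Vavasis \cite{MTTV}.

\begin{lem}\label{separator}
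There is $\lambda=\lambda(d)$ with the following property. The vertex set of each $n$-vertex graph in $\mathcal G$ can be partitioned into $X_1,X_2,Y$, with no edge from $X_1$ to $X_2$, with $|X_i|\le\frac{d}{d+1}n$, and with $|Y|\le\lambda n^{1-\eta}$.
\end{lem}

\begin{proof}
Let $X$ be a set of $n$ facets of $P$, and choose a point in each. Apply the centerpoint theorem in the Klein model. It gives a point $o$ of their convex hull, hence of $P$, such that each open half-space with $o$ on its boundary contains at most $\frac d{d+1}n$ of the chosen points. Move $o$ to the center of the ball. For $F\in X$, the half-space $(x,e_F)>0$ meets the sphere at infinity in an open cap of angular radius $\rho_F\le\pi/2$.

We claim that no point lies in more than $d+1$ caps. Let $\nu$ be a future-pointing isotropic vector. It suffices to show that the normals with $(e_F,\nu)>0$ are linearly independent. A relation among them would give a vector $u$ which is a positive combination of each of two disjoint sets of these normals. Then $(u,\nu)>0$ and $(u,u)\le0$. Also $(u,x)<0$ for $x$ in the interior of $P$, so $u$ is future-pointing. This forces $(u,\nu)\le0$, a contradiction.

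Comparing areas, we find that $\sum_F\rho_F^{d-1}$ is bounded in terms of $d$. A uniformly random hyperplane through $o$ meets the wall of $F$ with probability $O(\rho_F)$. By H\"older's inequality, some hyperplane through $o$ therefore meets only $O(n^{1-\eta})$ walls of $X$. Let $Y$ consist of those, and let $X_1,X_2$ consist of the facets remaining on the two sides.
\end{proof}

That small separators give an exponential count is well known \cite{BBK}; here is the short argument.

\begin{lem}\label{graphs}
The number $N(n)$ of isomorphism classes of $n$-vertex graphs in $\mathcal G$ is at most exponential in $n$.
\end{lem}

\begin{proof}
Put $s=\lambda n^{1-\eta}$, $\theta=\frac{d+1}{d+2}$, $\gamma=1-\eta/2$ and $\delta=\theta^{\gamma-1}-1>0$. Choose $n_0$ so that for $n\ge n_0$ we have $\frac d{d+1}n+s\le\theta n$ and $(2s+2)\log n+2s\le\delta n^\gamma$. Choose $A\ge1$ so that
\[
\log N(n)\le A(2n-n^\gamma)
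\]
for $1\le n<n_0$. We prove this inequality for all $n$ by induction.

A graph with $n\ge n_0$ vertices is determined by its induced subgraphs on $X_1\cup Y$ and $X_2\cup Y$, together with the two inclusions of $Y$. The orders $n_1,n_2$ of these subgraphs satisfy $n_i\le\theta n$ and $n\le n_1+n_2\le n+s$. Hence
\[
n_1^\gamma+n_2^\gamma\ge n(\theta n)^{\gamma-1}=(1+\delta)n^\gamma.
\]
There are at most $n^2$ choices for $(n_1,n_2)$, and at most $n^{2s}$ for the inclusions. So
\[
\log N(n)\le(2s+2)\log n+A\bigl(2n+2s-(1+\delta)n^\gamma\bigr)\le A(2n-n^\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $\vol(P)\le V$; we may assume $\kappa V\geq 1$, as otherwise there is no such $P$. By Proposition \ref{linear}, the adjacency graph of $P$ has at most $\kappa V$ vertices. By Lemma \ref{graphs}, there are at most exponentially many such graphs. The labels $m_R$ on the edges are positive integers with sum at most $\kappa V$, again by Proposition \ref{linear}. So each graph admits at most $2^{\kappa V}$ labellings.

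The labelled graph determines the Coxeter group $\Gamma_P$ up to isomorphism. By Mostow--Prasad rigidity it determines $\Gamma_P$ up to conjugacy, and hence the chamber $P$ up to isometry.
\end{proof}

\begin{proof}[Proof of Theorems \ref{qa} and \ref{high}]
For each $n$, Proposition \ref{garlands} (for $3\le d\le10$) or Proposition \ref{caps} (for $d=11,12,14,18$) provides at least $2^n-2$ polyhedra satisfying the hypotheses of Proposition \ref{key}. Their volumes are at most $(n+1)V_0$, where $V_0$ depends only on $d$. They therefore represent at least
\[
\frac{2^n-2}{\bigl(\kappa(n+1)V_0\bigr)^d}
\]
commensurability classes. Taking $n=\lfloor V/V_0\rfloor-1$ gives the lower bound $c^V$ for any $c<2^{1/V_0}$ and all large $V$. The assertions on compactness, trace fields and ambient groups were established in Section \ref{s:twist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
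Combine Theorem \ref{upper} with the cases $d=4,5$ of Theorem~\ref{qa}.
\end{proof}

\end{document}
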